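\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\title{A short proof of dictatorship on strictly convex frontiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group that must select a point on a curved boundary cannot settle its
disagreements by averaging. Chen and Wang showed that it has no other
truthful compromise: with linear preferences on the boundary of a strictly
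convex body of dimension at least two, every strategy-proof and unanimous
rule is a dictatorship. Their proof uses distributional derivatives and
matrix-valued measures. We prove the same theorem, under the same
hypotheses, from the one-dimensional envelope formula and elementary
convexity. The main observation is that when two participants' reports are
shifted by a common vector, the outcome is a subgradient of an explicit
function of the shift. This yields an inequality that excludes ties in every
attainable menu, and dictatorship follows. The argument has no exceptional
sets and treats all dimensions alike.
\end{abstract}

\section{Introduction}\label{sec:intro}

Some public decisions are confined to a frontier. A facility may have to lie
on the surface of a sphere, or a policy may have a fixed intensity and leave
only its direction open. Participants who disagree could truthfully share
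influence by averaging their favorite points, but the average falls inside
the frontier and is infeasible. One would like to know whether another rule
can share influence while eliciting true preferences and respecting
agreement.

\citet{cw2026a} prove that none can. In their model the outcomes form the
boundary of a compact strictly convex body, and each participant maximizes a
linear valuation. If no individual gains by misreporting and identical
reports receive their common favorite, then one participant decides at every
profile. The result covers every finite population and every finite
dimension from two onward. It allows corners in the boundary and places no
regularity condition on the rule.

The difficult step concerns ties. With two participants, fix the second
report and take the closed convex hull of the outcomes that the first
participant can obtain. One must show that every valuation has a single best
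point in this menu. Chen and Wang reach this conclusion through a planar
classification, a proof of measurability, a transport equation for
matrix-valued measures, an estimate near parallel reports, and a Minkowski
decomposition of the body. These steps occupy four appendices.

We replace them by two applications of the envelope formula. The first
produces a potential for the outcome when both reports receive the same
shift. The second compares this potential at two initial reports. It shows
that a deviation by one participant can move the outcome further than a
parallel deviation by the other only by as much as the deviator's own
favorite point moves. Using this bound once for each participant excludes
ties. The only functions we integrate are monotone functions of one real
variable.

The rest is brief. A menu without ties is a point or the whole body, and a
comparison of the two participants' menus identifies a dictator. Splitting a
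smallest decisive coalition then handles any finite population. The proof
assumes only basic facts about convex sets, chiefly that a closed convex set
has a supporting hyperplane at each boundary point.

\subsection{Related literature}\label{sec:literature}

The theorem is due to \citet[Theorem~1]{cw2026a}, and theirs is the only
earlier proof we know. We assume none of their lemmas, but we use several of
their ideas. These are convexified menus, the limit in which one report
approaches the other, the passage from unique maximizers to two possible
menus, and the use of merged and opposite reports for larger populations.
Proposition~\ref{prop:cross} is a finite-difference counterpart of their
matrix-measure bound~(D.2). The new ingredients are the potential in
Lemma~\ref{lem:shift}, which gives the bound without differentiating the
rule, and the direct deduction of uniqueness in Lemma~\ref{lem:ties}. Their
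Minkowski decomposition, used again by \citet{cw2026b}, is no longer needed.
Appendix~\ref{app:summand} recovers it as a by-product.

The problem comes from \citet{cps2016}, who obtain dictatorship on the sphere
from Pareto optimality and strict or coalitional strategy-proofness.
\citet{sv2002} treat location on networks, including cycles. For Euclidean
distance preferences, \citet{pss1993} show that a strategy-proof rule in the
plane is continuous exactly when its range is convex. \citet{jia2026} extends
this to all finite dimensions by moving two reports together and comparing
derivatives with those of the diagonal rule. Our bound serves a similar
purpose on the frontier.

The remaining tools are classical. The reading of incentive compatibility as
a subgradient inequality, and the envelope formula that follows, are familiar
from \citet{myerson1981} and \citet{rochet1987}; see also
\citet[Section~24]{rockafellar1970}. Deducing dictatorship from option sets
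that are singletons or the whole range follows \citet{bp1990}. The argument
with a smallest decisive coalition is that of \citet{arrow1963}.

\section{Model and result}\label{sec:model}

The participants form a set \(N=\{1,\ldots,n\}\), with \(n\geq1\). Let
\(d\geq2\), and let \(K\subset\R^d\) be a compact convex set with nonempty
interior. Assume that \(K\) is strictly convex, so the open segment between
two distinct points of \(K\) lies in \(\operatorname{int}K\). A type is a
unit vector \(p\in S^{d-1}\), and it assigns utility \(p\cdot y\) to the
outcome \(y\).

For \(p\neq0\), no interior point maximizes \(p\cdot y\) over \(K\). By
strict convexity the maximizer is therefore unique. We call it the
\emph{peak} of \(p\) and write it as \(x(p)\). Since \(K\) has interior
points, \(x(p)\neq x(-p)\). Every point of \(\partial K\) has a supporting
hyperplane and is thus a peak. In particular, since \(d\geq2\), there are
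infinitely many peaks.

\begin{definition}\label{def:rule}
A map \(F:(S^{d-1})^n\to K\) is \emph{strategy-proof} if
\[
 p_i\cdot F(p_i,p_{-i})\geq p_i\cdot F(r,p_{-i})
\]
for all \(i\in N\), all types \(p_i,r\), and all reports \(p_{-i}\) of the
others. It is \emph{unanimous} if \(F(p,\ldots,p)=x(p)\) for every type
\(p\). It is a \emph{dictatorship} if there is one \(j\in N\) such that
\(F(p_1,\ldots,p_n)=x(p_j)\) at all profiles.
\end{definition}

The first two conditions are what \citet{cw2026a} call ordinary individual
strategy-proofness and diagonal unanimity.

\begin{theorem}[Chen and Wang]\label{thm:main}
A rule \(F:(S^{d-1})^n\to\partial K\) is strategy-proof and unanimous if and
only if it is a dictatorship.
\end{theorem}

Here \(F\) is an arbitrary function, with no continuity or measurability
assumed. The boundary need not be smooth, so different types may share a
peak.

\section{Proof}\label{sec:proof}

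Until Section~\ref{sub:population}, let \(F:(S^{d-1})^2\to K\) be a
strategy-proof and unanimous rule for two participants. The requirement that
outcomes lie on \(\partial K\) enters only at the end of
Section~\ref{sub:control}.

It is convenient to add reports as vectors. Let each nonzero vector stand for
its direction, and let the zero vector stand for one arbitrary fixed
direction. This extends \(F\) to \(\R^d\times\R^d\), and multiplying a report
by a positive number does not change the outcome. The incentive inequalities
survive positive scaling and are trivial for the zero type, so
\begin{equation}\label{eq:ic}
 p\cdot F(p,q)\geq p\cdot F(r,q),\qquad
 q\cdot F(p,q)\geq q\cdot F(p,r)
 \qquad(p,q,r\in\R^d).
\end{equation}
The rule \((p,q)\mapsto F(q,p)\) satisfies the same hypotheses. Every
statement about \(F\) thus has a version with the participants exchanged.

\subsection{Envelopes and common shifts}\label{sub:shift}

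We begin with two routine facts, each proved in a few lines in
Appendix~\ref{app:routine}. Call \(g:\R^d\to\R^d\) a \emph{subgradient map}
of \(\varphi:\R^d\to\R\) if
\(\varphi(b)-\varphi(a)\geq(b-a)\cdot g(a)\) for all \(a,b\in\R^d\).

\begin{lemma}\label{lem:envelope}
If \(g\) is a subgradient map of \(\varphi\), then for all \(a,v\in\R^d\)
and \(t>0\),
\begin{gather}
 v\cdot g(a)\leq\frac{\varphi(a+tv)-\varphi(a)}{t}\leq v\cdot g(a+tv),
 \label{eq:slope}\\
 \varphi(a+tv)-\varphi(a)=\int_0^t v\cdot g(a+sv)\,ds.
 \label{eq:envelope}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:diagonal}
If \(p\neq0\) and \((p_k,q_k)\to(p,p)\), then \(F(p_k,q_k)\to x(p)\). In
particular, \(x\) is continuous on \(\R^d\setminus\{0\}\).
\end{lemma}

Define the second participant's utility, and its increment when the first
report is added to the second, by
\[
 V(p,q)=q\cdot F(p,q),\qquad W(p,q)=V(p,q+p)-V(p,q).
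\]
The second participant's incentive inequality gives
\(V(p,q')-V(p,q)\geq(q'-q)\cdot F(p,q)\). Hence \(F(p,\cdot)\) is a
subgradient map of \(V(p,\cdot)\). The first participant's inequality now
gives a similar property for \(W\).

\begin{lemma}\label{lem:shift}
For every \(q\in\R^d\), the map \(p\mapsto F(p,q+p)\) is a subgradient map of
\(W(\cdot,q)\).
\end{lemma}

\begin{proof}
For any \(p,p'\in\R^d\),
\begin{align*}
 W(p',q)
 &=\int_0^1 p'\cdot F(p',q+sp')\,ds
   &&\text{by \eqref{eq:envelope} for \(V(p',\cdot)\)}\\
 &\geq\int_0^1 p'\cdot F(p,q+sp')\,ds
   &&\text{by \eqref{eq:ic} for participant 1}\\
 &=V(p,q+p')-V(p,q)
   &&\text{by \eqref{eq:envelope} for \(V(p,\cdot)\)}\\
 &=W(p,q)+V(p,q+p')-V(p,q+p)\\
 &\geq W(p,q)+(p'-p)\cdot F(p,q+p)
   &&\text{by \eqref{eq:ic} for participant 2.}\qedhere
\end{align*}
\end{proof}

\subsection{Parallel deviations}\label{sub:cross}

Start from a pair \((p,q)\), and let one participant or the other deviate in
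a direction \(v\). The next result compares the two outcomes. The lengths of
the two deviations need not be related.

\begin{proposition}\label{prop:cross}
Let \(p'=p+\alpha v\) and \(q'=q+\beta v\), where \(v\in\R^d\),
\(\alpha,\beta>0\), and \(p,p',q,q'\) are nonzero. Then
\begin{align}
 v\cdot[F(p',q)-F(p,q')]&\leq v\cdot[x(p')-x(p)],\label{eq:first}\\
 v\cdot[F(p,q')-F(p',q)]&\leq v\cdot[x(q')-x(q)].\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:slope} for \(V\), adding \(\beta v\) to the second report never
lowers \(v\cdot F\). Lemma~\ref{lem:shift} and \eqref{eq:envelope} therefore
give
\begin{align*}
 W(p',q)-W(p,q)
 &=\int_0^\alpha v\cdot F(p+sv,\,q+p+sv)\,ds\\
 &\leq\int_0^\alpha v\cdot F(p+sv,\,q'+p+sv)\,ds
  =W(p',q')-W(p,q').
\end{align*}
Equivalently, \(\Delta(p)\leq\Delta(p')\), where
\[
 \Delta(r)=\frac{W(r,q')-W(r,q)}{\beta}
 =\frac{V(r,q'+r)-V(r,q+r)}{\beta}-\frac{V(r,q')-V(r,q)}{\beta}.
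\]
Bounding the last two quotients by \eqref{eq:slope} yields
\[
 v\cdot F(p,q+p)-v\cdot F(p,q')
 \leq\Delta(p)\leq\Delta(p')
 \leq v\cdot F(p',q'+p')-v\cdot F(p',q).
\]
The same holds with \((\tau q,\tau q',\tau\beta)\) in place of
\((q,q',\beta)\), for any \(\tau>0\). This scaling does not change
\(F(p,q')\) or \(F(p',q)\), so
\[
 v\cdot[F(p',q)-F(p,q')]
 \leq v\cdot[F(p',\tau q'+p')-F(p,\tau q+p)].
\]
Letting \(\tau\downarrow0\) and using Lemma~\ref{lem:diagonal} gives
\eqref{eq:first}. Exchanging the participants gives \eqref{eq:second}.
\end{proof}

\subsection{Menus and control}\label{sub:control}

For \(q\neq0\), define the first participant's \emph{menu} by
\[
 C_q=\overline{\operatorname{conv}}\{F(r,q):r\in S^{d-1}\}\subset K.
\]
It contains \(F(q,q)=x(q)\). By \eqref{eq:ic}, the outcome \(F(p,q)\)
maximizes \(p\cdot y\) over \(C_q\) for every \(p\).

\begin{lemma}\label{lem:ties}
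For nonzero \(p\) and \(q\), the outcome \(F(p,q)\) is the only maximizer of
\(p\cdot y\) over \(C_q\).
\end{lemma}

\begin{proof}
Let \(y\) be a maximizer and put \(v=y-F(p,q)\). For \(\varepsilon>0\),
\[
 (p+\varepsilon v)\cdot F(p+\varepsilon v,q)\geq(p+\varepsilon v)\cdot y,
 \qquad
 p\cdot F(p+\varepsilon v,q)\leq p\cdot y.
\]
Subtracting gives \(v\cdot F(p+\varepsilon v,q)\geq v\cdot y\). For small
\(\varepsilon\) it follows that
\begin{align*}
 \|v\|^2
 &\leq v\cdot[F(p+\varepsilon v,q)-F(p,q)]\\
 &=v\cdot[F(p+\varepsilon v,q)-F(p-\varepsilon v,q+\varepsilon v)]
   +v\cdot[F(p-\varepsilon v,q+\varepsilon v)-F(p,q)]\\
 &\leq v\cdot[x(p+\varepsilon v)-x(p-\varepsilon v)]
   +v\cdot[x(q+\varepsilon v)-x(q)].
\end{align*}
The last step applies Proposition~\ref{prop:cross} twice at the starting pair
\((p-\varepsilon v,q)\). It uses \eqref{eq:first} with
\((\alpha,\beta)=(2\varepsilon,\varepsilon)\) and \eqref{eq:second} with
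\((\alpha,\beta)=(\varepsilon,\varepsilon)\). Since \(x\) is continuous, the
bound tends to zero with \(\varepsilon\). Hence \(v=0\).
\end{proof}

\begin{proof}[Proof of the binary case]
Assume now that \(F\) takes values in \(\partial K\). We claim that each menu
\(C_q\) is \(\{x(q)\}\) or \(K\). Suppose it is neither. Then it contains two
distinct points, whose midpoint lies in \(\operatorname{int}K\). It also
omits some point of \(\operatorname{int}K\), because it is closed and
\(\operatorname{int}K\) is dense in \(K\). The connected set
\(\operatorname{int}K\) must therefore contain a point \(y\) of the boundary
of \(C_q\) in \(\R^d\). Take a supporting normal \(p\neq0\) of \(C_q\) at
\(y\); one exists whether or not \(C_q\) has interior points.
Lemma~\ref{lem:ties} gives \(y=F(p,q)\in\partial K\), a contradiction.

Consequently each column \(F(\cdot,q)\) is either constant at \(x(q)\) or
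equal to the peak map \(x\). With the participants exchanged, each row
\(F(p,\cdot)\) is either constant at \(x(p)\) or equal to \(x\).

Suppose column \(q\) equals \(x\) while column \(r\) is constant. Choose a
type \(p\) whose peak differs from both \(x(q)\) and \(x(r)\). Row \(p\) is
not equal to \(x\), since \(F(p,q)=x(p)\neq x(q)\). It is not constant at
\(x(p)\), since \(F(p,r)=x(r)\neq x(p)\). This is impossible, so all columns
are of one kind. If they all equal \(x\), the first participant is a
dictator. If they are all constant, the second is.
\end{proof}

\subsection{Decisive coalitions}\label{sub:population}

For general \(n\), call a nonempty coalition \emph{decisive} if the outcome
is \(x(p)\) whenever all its members report a common type \(p\), whatever
the others report.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let \(F:(S^{d-1})^n\to\partial K\) be strategy-proof and unanimous. Suppose
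two profiles \(\mathbf a,\mathbf b\) agree outside a coalition whose members
all report \(p\) in \(\mathbf a\). Change their reports one at a time. Each
change is an individual deviation from type \(p\), so
\begin{equation}\label{eq:chain}
 p\cdot F(\mathbf a)\geq p\cdot F(\mathbf b).
\end{equation}
Thus, if each of two disjoint nonempty coalitions submits a common report and
all other reports are fixed, the resulting two-person rule is strategy-proof.

For a nonempty proper coalition \(A\), let \(F_A(p,q)\) be the outcome when
\(A\) reports \(p\) and \(N\setminus A\) reports \(q\). We claim that \(A\)
is decisive if \(F_A(r,-r)=x(r)\) for a single type \(r\). Indeed, \(F_A\) is
a dictatorship by the binary case, and its dictator is \(A\) because
\(x(r)\neq x(-r)\). Let \(\mathbf b\) be any profile in which \(A\) reports a
common type \(p\). Applying \eqref{eq:chain} to \(N\setminus A\) with type
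\(-p\) gives
\[
 p\cdot F(\mathbf b)\geq p\cdot F_A(p,-p)=p\cdot x(p).
\]
Hence \(F(\mathbf b)=x(p)\), which proves the claim.

By unanimity \(N\) is decisive, so there is a decisive coalition \(D\) of
smallest size. Suppose it splits into two nonempty parts \(A\) and \(B\). Fix
a type \(r\), and let everyone outside \(D\) report \(-r\). The two-person
rule played by \(A\) and \(B\) is strategy-proof, and it is unanimous because
\(D\) is decisive. By the binary case one part, say \(A\), is its dictator.
When \(A\) reports \(r\) and \(B\) reports \(-r\), this gives
\(F_A(r,-r)=x(r)\). The claim makes \(A\) decisive, contrary to the choice of
\(D\). So \(D\) has one member, who is a dictator.

Conversely, a dictatorship is unanimous. It is strategy-proof because a
truthful dictator receives its peak and no other report affects the outcome.
\end{proof}

\section{Conclusion}

Dictatorship on a strictly convex frontier can be proved without a regularity
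theory for the rule. The two participants' incentive constraints combine into
a potential for common shifts of their reports. Together with unanimity, the
potential bounds the difference between parallel deviations by the movement
of the peaks, and this bound leaves no room for ties.

The proof also locates the remaining hypotheses. The boundary constraint is
used once, to exclude menus that lie strictly between a point and the whole
body. The condition \(d\geq2\) is also used once, to supply a third peak.

\begin{thebibliography}{99}

\bibitem[Arrow(1963)]{arrow1963}
Arrow, K.~J. (1963).
\emph{Social Choice and Individual Values}, 2nd ed. Wiley, New York.

\bibitem[Barber\`a and Peleg(1990)]{bp1990}
Barber\`a, S. and B.~Peleg (1990).
Strategy-proof voting schemes with continuous preferences.
\emph{Social Choice and Welfare} 7, 31--38.

\bibitem[Chatterjee et~al.(2016)]{cps2016}
Chatterjee, S., H.~Peters, and T.~Storcken (2016).
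Locating a public good on a sphere.
\emph{Economics Letters} 139, 46--48.

\bibitem[Chen and Wang(2026a)]{cw2026a}
Chen, S. and P.~Wang (2026a).
Strategy-proof choice on strictly convex frontiers. arXiv:2609.26302.

\bibitem[Chen and Wang(2026b)]{cw2026b}
Chen, S. and P.~Wang (2026b).
Truthful compromise and insurance on a sphere. arXiv:2611.17701.

\bibitem[Jia(2026)]{jia2026}
Jia, J. (2026).
Strategyproof aggregation in Euclidean spaces: Rigidity and median
optimality. arXiv:2609.19394.

\bibitem[Myerson(1981)]{myerson1981}
Myerson, R.~B. (1981).
Optimal auction design.
\emph{Mathematics of Operations Research} 6, 58--73.

\bibitem[Peters et~al.(1993)]{pss1993}
Peters, H., H.~van der Stel, and T.~Storcken (1993).
Range convexity, continuity, and strategy-proofness of voting schemes.
\emph{Zeitschrift f\"ur Operations Research} 38, 213--229.

\bibitem[Rochet(1987)]{rochet1987}
Rochet, J.-C. (1987).
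A necessary and sufficient condition for rationalizability in a quasi-linear
context. \emph{Journal of Mathematical Economics} 16, 191--200.

\bibitem[Rockafellar(1970)]{rockafellar1970}
Rockafellar, R.~T. (1970).
\emph{Convex Analysis}. Princeton University Press.

\bibitem[Schummer and Vohra(2002)]{sv2002}
Schummer, J. and R.~V. Vohra (2002).
Strategy-proof location on a network.
\emph{Journal of Economic Theory} 104, 405--428.

\end{thebibliography}

\appendix
\bigskip
\begin{center}
 {\Large\bfseries Appendices}
\end{center}

\section{Envelopes and the diagonal}\label{app:routine}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
The subgradient inequalities at \(a\) and at \(a+tv\) give \eqref{eq:slope}.
In particular, \(s\mapsto v\cdot g(a+sv)\) is nondecreasing and hence Riemann
integrable. Apply \eqref{eq:slope} to each interval of a partition of
\([0,t]\), multiply by its length, and add. This places
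\(\varphi(a+tv)-\varphi(a)\) between the lower and upper sums of the integral
in \eqref{eq:envelope}. Refining the partition gives equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diagonal}]
For large \(k\) we have \(q_k\neq0\), and the first participant can obtain
\(x(q_k)\) by reporting \(q_k\). Therefore
\[
 p_k\cdot F(p_k,q_k)\geq p_k\cdot x(q_k)
 \geq q_k\cdot x(p)+(p_k-q_k)\cdot x(q_k).
\]
The right side tends to \(p\cdot x(p)\) because \(K\) is bounded. Every
cluster point of \(F(p_k,q_k)\) thus maximizes \(p\cdot y\) over \(K\) and
equals \(x(p)\). Compactness gives convergence. Taking \(p_k=q_k\) shows that
\(x\) is continuous.
\end{proof}

\section{Minkowski summands}\label{app:summand}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It derives
the decomposition of \citet[Proposition~2]{cw2026a} from the inequalities
above.

\begin{corollary}\label{cor:summand}
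Let \(F:(S^{d-1})^2\to K\) be strategy-proof and unanimous. For every type
\(q\) there is a compact convex set \(D_q\) with \(K=C_q+D_q\).
\end{corollary}

\begin{proof}
Let \(p\neq0\). By Lemma~\ref{lem:ties} with the participants exchanged,
\(F(p,r)\) is the unique maximizer of \(r\cdot y\) over a fixed compact set
for each \(r\neq0\). It is therefore continuous in \(r\neq0\). Letting
\(\beta\downarrow0\) in \eqref{eq:first} now shows that, for any \(a\) and
any \(v\neq0\), the function
\[
 s\longmapsto v\cdot[x(a+sv)-F(a+sv,q)]
\]
is nondecreasing on \(\{s:a+sv\neq0\}\). This set omits at most one number.

Let \(x(0)\) be any point of \(K\). Then \(x\) and \(F(\cdot,q)\) are
subgradient maps of the support functions
\(h_K(p)=\max_{y\in K}p\cdot y\) and
\(h_{C_q}(p)=\max_{y\in C_q}p\cdot y\). By \eqref{eq:envelope}, the
restriction of \(h_K-h_{C_q}\) to the line \(a+\R v\) is an indefinite
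integral of the displayed function. Hence \(h_K-h_{C_q}\) is convex. A
finite, positively homogeneous convex function on \(\R^d\) is the support
function of a nonempty compact convex set
\citep[Corollary~13.2.2]{rockafellar1970}. Call this set \(D_q\). The compact
convex sets \(K\) and \(C_q+D_q\) have the same support function and so
coincide.
\end{proof}

\end{document}
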